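\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\half}{\frac12}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\wk}[1]{{:}#1{:}}
\newtheorem{thmn}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Strong Approximation of Fractional Brownian Motion and Hermite Processes by Nonlinear Moving Averages of Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Partial sums of a nonlinear function of a long-memory moving average converge, after scaling, to fractional Brownian motion or to a Hermite process of higher order. The usual route to an almost sure version is the reduction principle, which discards all terms of an expansion but the first. After $n$ steps this leaves an error of order $n^{\beta}$, where $\half\le\beta<h$ and $h$ is the self-similarity index of the limit.

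We show that this exponent can always be lowered. For i.i.d.\ steps with all moments finite, in particular for a simple random walk, and for every order of the limit, we construct a coupling with almost sure error $O(n^{\gamma+\epsilon})$, where $\gamma=\beta/(1+2h-2\beta)<\beta$. A dyadic construction is combined with a feedback that steers the driving Brownian motion at a finite total cost.

For odd orders we prove that no coupling has error $o(n^\gamma)$, apart from one boundary value of the Hurst parameter $H$ and the case when an explicit constant vanishes. For even orders the same is proved in part of the range. When the limit is fractional Brownian motion, the best exponent is thus generically $\max\left(\frac1{4H},\frac{2H-1}{3-2H}\right)$, in place of the known $\max\left(\half,2H-1\right)$.
\end{abstract}

\section{Fractional Brownian motion and Hermite processes}

Fractional Brownian motion (fBM) is the first of a family of self-similar processes that appear as limits under long-range dependence. The second goes back to Rosenblatt (1961), and the whole family to Dobrushin and Major (1979) and Taqqu (1979). All of them are built from one Brownian motion (BM) by Wick products.

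For random variables with all moments finite, the \emph{Wick product} $\wk{U_1\cdots U_r}$ is the coefficient of $z_1\cdots z_r$ in the formal series $\exp(\sum z_iU_i)/\E\exp(\sum z_iU_i)$. The variables need not be Gaussian; see Giraitis and Surgailis (1986). The product is symmetric and multilinear, and
\begin{equation}\label{eq:holder}
\|\wk{U_1\cdots U_r}\|_p\le C\prod_i\|U_i\|_{pr}.
\end{equation}
It factorizes over independent groups of variables. Consequently, if the $U_i$ are sums of centered contributions of independent sources, then conditioning on some of the sources replaces each $U_i$ by its conditional expectation. Also, $\E(\wk{U^r}\,V)$ is the joint cumulant of $V$ and $r$ copies of $U$.

Fix $H\in(\half,1)$ and put $\alpha=1-H$. Let $\kappa(s)=s^{-\half-\alpha}$ for $s>0$ and $\kappa(s)=0$ otherwise. If $W$ is a two-sided BM, then $\xi=\kappa*\mathrm{d}W$ is a generalized Gaussian process with covariance $c_\alpha|t-s|^{-2\alpha}$. For an integer $q\ge0$ with $q\alpha<\half$, the \emph{Hermite process} of order $q$ is
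\[
Z_q(t)=\int_0^t\wk{\xi(s)^q}\di s .
\]
Here $\xi$ is first mollified, and the limit is taken along a fixed sequence of mollifiers for which it exists locally uniformly a.s. This defines $Z_q$ as a functional of the path of $W$. The process $Z_q$ has stationary increments and is self-similar with index $1-q\alpha$. We have $Z_0(t)=t$, and $Z_1/\Gamma(H-\half)$ is the fBM of Mandelbrot and van Ness (1968). The increment of a process $Z$ over an interval $J$ will be written $Z(J)$.

We use freely that all $L^p$ norms, $2\le p<\infty$, are equivalent on a finite sum of Wiener chaoses (hypercontractivity). Two further properties are needed.

\emph{(a) Shifts.} Replace $\mathrm{d}W$ by $\mathrm{d}W+u\di t$, where $u\in L^2$ and $g=\kappa*u$ is locally of bounded variation. Then $Z_q(t)$ is replaced by
\begin{equation}\label{eq:shift}
\sum_{a=0}^q\binom qa\int_0^t g^a\di Z_{q-a}.
\end{equation}
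For the mollified process this is the binomial formula for Hermite polynomials, and one passes to the limit by integration by parts. The argument is pathwise, so $u$ may be random.

\emph{(b) Covariances.} Let $V$ be a product of increments of the processes $Z_q$. By the product formula for multiple Wiener integrals, $V$ is a finite sum
\[
V=\sum_{k\ge0}\int\wk{\xi(t_1)\cdots\xi(t_k)}\,\mu_k(\mathrm{d}t)
\]
with nonnegative, symmetric measures $\mu_k$ of bounded support. Their masses $|\mu_k|$ are finite, since $\E V^2<\infty$ and the covariance of $\xi$ is bounded below on bounded sets. If $V'$ is another such product and $V'_x$ is its translate by $x\to\infty$, then
\begin{equation}\label{eq:cov}
\mathrm{Cov}(V,V'_x)=\sum_{k\ge1}k!\,|\mu_k|\,|\mu'_k|\,(c_\alpha x^{-2\alpha})^k+O(x^{-1-2\alpha}).
\end{equation}

\section{Nonlinear moving averages of random walks}

Let $X_i$ $(i\in\mathbb Z)$ be i.i.d.\ with mean $0$, variance $1$ and all moments finite. Consider
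\[
Y_k=\sum_{j\ge0}a_jX_{k-j},\qquad a_j=j^{-\half-\alpha}\left(1+O(1/j)\right),\qquad S(n)=\sum_{k=1}^nG(Y_k).
\]
We assume that $\E G(Y_0)=0$, that $G$ is infinitely differentiable, and that $G$ and each of its derivatives grow at most polynomially. If the $X_i$ are bounded, exponential growth is allowed. Put $c_q=\E G^{(q)}(Y_0)/q!$. Let $m<m'$ be the first two indices with $c_q\ne0$, where $m'=\infty$ if there is no second one. We assume $m\alpha<\half$, normalize so that $c_m=1$, and write $Z=Z_m$. The exponents of this paper are
\begin{equation}\label{eq:exp}
h=1-m\alpha,\qquad\beta=\max\left(\tfrac12,\,1-m'\alpha\right),\qquad\omega=h-\beta>0,\qquad\gamma=\frac{\beta}{1+2\omega}.
\end{equation}

The convergence in law of $n^{-h}S(nt)$ to $Z(t)$ is known from the work of Surgailis (1982), Avram and Taqqu (1987), Ho and Hsing (1997) and Wu (2006). Our question is how small $S(n)-Z(n)$ can be made almost surely.

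Szabados (2001) raised this question for a linear scheme. In the present notation he took $X_i=\pm1$, $G(x)=x$ and $a_j=\int_j^{j+1}\kappa$. Using the approximation of Koml\'os, Major and Tusn\'ady (1975, 1976), abbreviated KMT, he obtained the error $O(n^{H-\half}\log n)$ over $n$ steps. Other linear schemes were treated by Wang, Lin and Gulati (2003) and by Konstantopoulos and Sakhanenko (2004). For nonlinear $G$, Cs\'aki, Cs\"org\H{o} and Kulik (2016) obtained the error $O(n^{\max(\half,2H-1)+\epsilon})$ when the $X_i$ are normal and $m=1$, and they asked for an analog when $m=2$. Their proof rests on the reduction principle. Its advantage is that it needs no coupling: $G(Y_k)$ is simply replaced by its leading term. Its weakness is that the discarded terms all become part of the error.

In Section 3 we construct a BM for which $S$ and $Z$ drift apart by about $\ell^\beta$ over a block of length $\ell$. In Section 4 each such discrepancy is cancelled during the next block by a small shift of the BM. This gives the exponent $\gamma$ (Theorem~\ref{th:upper}). In Section 5 we show that in the cases listed there no coupling does better (Theorem~\ref{th:lower}).

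Steering one process towards another by a Girsanov shift is the method of asymptotic coupling from ergodic theory; see Hairer (2005) for fractional noise and Hairer, Mattingly and Scheutzow (2011). In strong approximation the closest work known to us is that of Li and Wu (2026). For linear processes with short memory they improve the natural coupling by a change of variables that is small in total variation, and they prove lower bounds with quadratic statistics. Here the sums are nonlinear, the memory is long, and the limit need not be Gaussian.

Throughout, $p\ge2$ is arbitrary and $\eta>0$ is arbitrarily small. Constants $C,c>0$ may depend on them and on the model, but not on lengths or positions of intervals.

Suppose that $V_i$ is adapted to a filtration $\F_i$, that $\E(V_i|\F_{-\infty})=0$, and that
\[
\|\E(V_i|\F_{i-j})-\E(V_i|\F_{i-j-1})\|_p\le\pi(j)\qquad(j\ge0).
\]
Put $\pi(j)=0$ for $j<0$. Burkholder's inequality gives
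\begin{equation}\label{eq:burk}
\Big\|\sum_{i=1}^MV_i\Big\|_p^2\le C\sum_{r\le M}\Big(\sum_{i=1}^M\pi(i-r)\Big)^2\le CM\Big(\sum_j\pi(j)\Big)^2 .
\end{equation}
The following form of the reduction principle is essentially that of Ho and Hsing (1997) and Wu (2006). We include its short proof.

\begin{lem}\label{le:red}
Let $f$ have the smoothness and growth assumed for $G$, let $\nu\ge1$, and let $\E f^{(q)}(Y_0)=0$ for $0\le q<\nu$. For $V_k=f(Y_k)$ and $\F_k=\sigma(X_i:i\le k)$ one can take
\[
\pi(j)=C(1+j)^{-\half-\nu\alpha}+C(1+j)^{-1-2\alpha}.
\]
Hence $\|\sum_{k=1}^\ell f(Y_k)\|_p\le C\ell^{\max(\half,1-\nu\alpha)}$, with an extra factor $\log(2\ell)$ if $\nu\alpha=\half$.
\end{lem}

\begin{proof}
Let $\pi_f(j)$ be the norm of the projection at lag $j$. Expand $f(Y_0)$ and $f'(Y_0)$ around $Y_0-a_jX_{-j}$, which is independent of $X_{-j}$. This gives
\[
\pi_f(j)\le C|a_j|\,\|\E(f'(Y_0)|\F_{-j-1})\|_p+Ca_j^2 ,
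\]
which settles the case $\nu=1$. If $\nu\ge2$, then $f'(Y_0)$ is centered, so the last norm is at most $C(\sum_{i>j}\pi_{f'}(i)^2)^{1/2}$. The bound on $\pi_f$ follows by induction on $\nu$. The bound on the sum follows from the first inequality in (\ref{eq:burk}).
\end{proof}

The variable $\wk{Y_k^q}$ is a polynomial in $Y_k$, whose derivative is $q\,\wk{Y_k^{q-1}}$. It is centered for $q\ge1$. So Lemma~\ref{le:red} applies to $G(Y_k)-\wk{Y_k^m}$ with $\nu=m'$, or with any $\nu$ if $m'=\infty$.

\section{A dyadic construction of the driving Brownian motion}

A \emph{dyadic interval} is one of the form $(rK,(r+1)K]$ with $r\in\mathbb Z$ and $K\in\{1,2,4,\dots\}$. We partition the line into dyadic intervals, called \emph{blocks}, in one of two ways. In the \emph{uniform} partition all blocks have the same length. In the \emph{growing} partition with exponent $\rho\in(0,1)$, the interval $(0,1]$ is a block, each $(2^i,2^{i+1}]$ is cut into blocks of length $2^{\lfloor\rho i\rfloor}$, and the negative half-line is cut symmetrically.

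The construction follows the dyadic scheme of KMT, run from the random walk towards the BM. Put $\Sigma(J)=\sum_{i\in J}X_i$. If $J$ is a dyadic interval inside a block, with $|J|\ge2$ and halves $J',J''$, put $D(J)=\Sigma(J')-\Sigma(J'')$. Apply to $D(J)$ the quantile transformation conditional on $\Sigma(J)$. This gives a centered normal variable $N(J)$ of variance $|J|$, independent of $\Sigma(J)$. For each block $I$, the ordinary quantile transformation of $\Sigma(I)$ gives a centered normal variable $N^*(I)$ of variance $|I|$. Atoms are split using independent uniform variables, one for each transformation.

We need the following theorem of Sakhanenko (1985, 2006). If $U_1,\dots,U_r$ are independent and centered and $p>2$, they can be coupled with independent centered normal variables $U_i'$ of the same variances so that $\E\max_k|\sum_{i\le k}(U_i-U'_i)|^p\le C_p\sum_i\E|U_i|^p$.

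\begin{lem}\label{le:quant}
We have $\|D(J)-N(J)\|_p\le C|J|^\eta$ and $\|\Sigma(I)-N^*(I)\|_p\le C|I|^\eta$.
\end{lem}

\begin{proof}
We may take $p>\max(2,1/\eta)$. Quantile couplings minimize every $L^p$ distance, so the second bound follows from Sakhanenko's theorem. For the first, it suffices to find some normal variable that is independent of $\Sigma(J)$ and close enough to $D(J)$.

Condition on the unordered pairs $\{X_i,X_{i+|J|/2}\}$, $i\in J'$. They determine $\Sigma(J)$, and given them $D(J)$ is a sum of independent symmetric variables, with variance $\sigma^2=\sum_{i\in J'}(X_i-X_{i+|J|/2})^2$. Sakhanenko's theorem gives a standard normal $U$, independent of the pairs, with $\E|D(J)-\sigma U|^p\le C|J|$. Finally, $|\sigma-|J|^{1/2}|\le|\sigma^2-|J||/|J|^{1/2}$, and this is bounded in $L^p$.
\end{proof}

By induction on $|J|$, the variables $N(\cdot)$ attached to $J$ and its dyadic subintervals are independent of each other and of $\Sigma(J)$. Indeed, $N(J)$ depends only on $\Sigma(J')$, $\Sigma(J'')$ and a new uniform variable. Therefore L\'evy's midpoint construction gives a BM $W$ with
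\[
W(I)=N^*(I),\qquad W(J')-W(J'')=N(J),
\]
and with independent Brownian bridges on the unit intervals. The variables attached to different blocks are independent. From now on $\xi$ and $Z_q$ are built from this $W$.

We pass from the random walk to $W$ one level at a time. For $K=1,2,4,\dots$, the \emph{cells of level $K$} are the dyadic intervals of length $K$ inside blocks, together with the blocks shorter than $K$. Let $W_K$ have the increment $\Sigma(J)$ over each such cell $J$, and the same bridge on $J$ as $W$. These bridges are independent of the sums over the cells and of all normal variables at higher levels. In particular $W_K$ has the covariance of BM. Write
\[
\kappa*\mathrm{d}W_K=\xi_K^\circ+\zeta_K ,
\]
where the Gaussian part $\xi_K^\circ$ comes from the bridges and the ordinary function $\zeta_K$ comes from the piecewise linear part. Let $Z^K(t)$ be the integral over $(0,t]$ of the $m$th Wick power of this process, which is
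\[
\sum_{a=0}^m\binom ma\wk{\zeta_K^{m-a}}\ \wk{(\xi_K^\circ)^a}.
\]

\begin{lem}\label{le:block}
Let $I\subset(0,\infty)$ be a block of length $\ell$ in either partition, and let $J\subset I$ be an interval with integer endpoints. Then for every level $K\le\ell$,
\[
\|Z^K(J)-Z(J)\|_p\le C\ell^{\half}K^{-\alpha/2},\qquad\Big\|\sum_{k\in J}\wk{Y_k^m}-Z(J)\Big\|_p\le C\ell^{\half}.
\]
Consequently $\|S(J)-Z(J)\|_p\le C\ell^\beta$, with an extra factor $\log(2\ell)$ if $m'\alpha=\half$.
\end{lem}

\begin{proof}
Let $t\in I$ and $K\le\ell$. The cells of level $K$ within distance $2K$ of $t$ have length comparable to $K$. Burkholder's inequality therefore gives
\[
\|\zeta_K(t)\|_p^2\le C\sum_{\text{cells }J_0}|J_0|^{-1}\Big(\int_{J_0}\kappa(t-s)\di s\Big)^2\le CK^{-2\alpha},
\]
where the distant cells are estimated by the Cauchy--Schwarz inequality. The covariance of $\xi_K^\circ$ is that of $\xi$ minus that of $\zeta_K$. So its absolute value is at most $C|t-s|^{-2\alpha}$ for $s,t\in I$ with $|t-s|\le2K$. If $f$ is a process independent of the bridges, then conditional hypercontractivity and Minkowski's inequality give
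\begin{equation}\label{eq:basic}
\Big\|\int_{J_0}f\ \wk{(\xi_K^\circ)^a}\di t\Big\|_p\le CK^{1-a\alpha}\sup_{t\in J_0}\|f(t)\|_p
\end{equation}
for $a\le m$ and any interval $J_0\subset I$ of length at most $2K$. We take $\eta=\alpha/2$ and treat three kinds of steps separately.

\emph{(a) From level $K$ to level $2K\le\ell$.} Write $\kappa*\mathrm{d}W_{2K}=\xi_K^\circ+\zeta'$, and put $\zeta=\zeta_K$, $\chi=\zeta-\zeta'$. The pair $(\zeta,\zeta')$ is independent of $\xi_K^\circ$, and $\zeta'$ satisfies the same bound as $\zeta$. By multilinearity, the difference of the two Wick powers is a fixed linear combination of terms
\begin{equation}\label{eq:terms}
\wk{\chi\,\zeta^{r}(\zeta')^{r'}}\ \wk{(\xi_K^\circ)^a},\qquad 1+r+r'+a=m .
\end{equation}

Number the dyadic intervals of length $2K$ consecutively. Let $\F_i$ be generated by the variables attached to the intervals up to the $i$th and to their subintervals. On such an interval $J_0$ inside a block, the derivative of $W_K-W_{2K}$ equals $\pm(D(J_0)-N(J_0))/(2K)$, with opposite signs on the two halves. On the other intervals it is zero. So by Lemma~\ref{le:quant}, the interval $d$ places before the one containing $t$ contributes at most $CK^{\eta-\half-\alpha}(1+d)^{-\frac32-\alpha}$ to $\chi(t)$ in $L^p$. The contributions are independent and centered. Hence for $t$ in the $i$th interval,
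\[
\|\E(\chi(t)|\F_{i-d})\|_p\le CK^{\eta-\half-\alpha}(1+d)^{-1-\alpha}\qquad(d\ge0).
\]

Let $V_i$ be the integral of (\ref{eq:terms}) over the part of $J$ in the $i$th interval. When conditioning on $\F_{i-d}$ we may first replace $\chi,\zeta,\zeta'$ by their conditional expectations. Then (\ref{eq:holder}) and (\ref{eq:basic}) give
\begin{equation}\label{eq:gordin}
\|\E(V_i|\F_{i-d})\|_p\le CK^{\half-m\alpha+\eta}(1+d)^{-1-\alpha}.
\end{equation}
This is summable in $d$, and there are at most $\ell/K$ nonzero terms $V_i$. By (\ref{eq:burk}),
\[
\|Z^K(J)-Z^{2K}(J)\|_p\le C\ell^{\half}K^{\eta-m\alpha}\le C\ell^{\half}K^{-\alpha/2}.
\]

\emph{(b) From level $\ell$ to $W$.} Write $\xi=\xi_\ell^\circ+\zeta'$ and $\chi=\zeta_\ell-\zeta'$. Now $\chi(t)$ is a sum of independent centered contributions of the blocks. The process $W_\ell-W$ is linear on the cells of level $\ell$. By Lemma~\ref{le:quant}, summed over the levels, its increments within a block $I'$ have $L^p$ norm at most $C|I'|^\eta$.

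The boundedly many blocks within distance $2\ell$ of $t$ thus contribute at most $C\ell^{\eta-\half-\alpha}$. By integration by parts, any other block $I'$ to the left of $t$ contributes at most $C|I'|^\eta\,\mathrm{dist}(t,I')^{-\half-\alpha}$. In the uniform partition the squares of these bounds add up to at most $C\ell^{2\eta-1-2\alpha}$. In the growing partition the same holds for the blocks meeting $[t/2,t]$. The remaining blocks add at most
\[
C\sum_{i\ge0}(2^it)^{\rho(2\eta-1)-2\alpha}\le C\ell^{2\eta-1}t^{-2\alpha}\le C\ell^{2\eta-1-2\alpha}.
\]
Hence $\|\chi(t)\|_p\le C\ell^{\eta-\half-\alpha}$. Applying (\ref{eq:holder}) and (\ref{eq:basic}) to the terms (\ref{eq:terms}), we get
\[
\|Z^\ell(J)-Z(J)\|_p\le C\ell^{\half-m\alpha+\eta}\le C\ell^{\half-\alpha/2}.
\]
Together with (a), this proves the first inequality of the lemma.

\emph{(c) From the moving average to level $1$.} For $t\in(k-1,k]$, subtract $\wk{Y_k^m}$ from the $m$th Wick power of $\xi_1^\circ(t)+\zeta_1(t)$. Each term of the result contains one of the factors $\xi_1^\circ(t)$ or $Y_k-\zeta_1(t)$. The unit interval at lag $j\ge2$ contributes $O(j^{-\frac32-\alpha})$ to either factor. For the first this holds because a bridge has zero increment, and for the second by the assumption on $a_j$. So the integrals $V_k$ of these terms over $(k-1,k]$ satisfy (\ref{eq:gordin}) with $K=1$, where (\ref{eq:basic}) is used for $d\le1$. By (\ref{eq:burk}),
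\[
\Big\|\sum_{k\in J}\wk{Y_k^m}-Z^1(J)\Big\|_p\le C\ell^{\half}.
\]
This gives the second inequality. The last statement follows by Lemma~\ref{le:red}.
\end{proof}

\section{Improved construction using feedback}

The errors of successive blocks in Lemma~\ref{le:block} may accumulate. We prevent this by shifting $\xi$. By (\ref{eq:shift}), a small shift $g$ changes $Z$ mainly by $m\int g\di Z_{m-1}$. The increments of $Z_{m-1}$ are positively correlated, so the last observed increment indicates in which direction to push.

Fix $\epsilon\in(0,2\omega)$, and use the growing partition with
\[
\rho=\frac{1+\epsilon}{1+2\omega}.
\]
Choose $\eta>0$ with $4\eta<\min(\epsilon/2,\rho\omega)$. Denote the blocks in $(0,\infty)$ by $I_j=(t_{j-1},t_j]$, $j\ge1$, and their lengths by $\ell_j\asymp t_j^\rho$. Cut $I_j$ into $r_j=\lceil t_j^{\epsilon/4}\rceil$ \emph{pieces} of length $\lambda_j=\ell_j/r_j$. For a piece $P$, let $P^-$ be the interval of the same length just before it. Put
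\[
v=\E\,Z_{m-1}((-1,0])\,Z_{m-1}((0,1])>0,\qquad\tau_j=2\ell_j^\beta t_j^\eta .
\]

We define a step function $g$ and numbers $e_j$ recursively, starting from $e_0=0$ and $g=0$ on $(-\infty,0]$. On a piece $P\subset I_j$, let $g$ have the value
\[
g_P=\frac{e_{j-1}}{m\,v\,\ell_j}\,\lambda_j^{2(m-1)\alpha-1}\,Z_{m-1}(P^-).
\]
Then put
\[
\tilde Z(t)=\sum_{a=0}^m\binom ma\int_0^tg^a\di Z_{m-a},\qquad e_j^*=e_{j-1}+S(I_j)-\tilde Z(I_j).
\]
Set $e_j=e_j^*$ if $|e_j^*|\le\tau_j$, and $e_j=0$ otherwise. Thus $e_j$ is the current discrepancy, except that it is forgotten whenever it becomes too large.

\begin{lem}\label{le:feed}
Almost surely,
\[
S(n)-\tilde Z(n)=O(n^{\rho\beta+3\eta})\qquad\text{and}\qquad\sum_Pg_P^2\,|P|^{2\alpha}<\infty .
\]
\end{lem}

\begin{proof}
Almost surely the following three statements hold for all large $j$.
\begin{itemize}
\item[(i)] $|S(J)-Z(J)|\le\tau_j/2$ for every $J=(t_{j-1},k]\subset I_j$ with $k$ an integer.
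\item[(ii)] $|Z_q(J)|\le\lambda_j^{1-q\alpha}t_j^\eta$ for all $q\le m$, all pieces $P\subset I_j$, and all subintervals $J$ of $P$ or $P^-$.
\item[(iii)] The average over the pieces $P\subset I_j$ of $v^{-1}\lambda_j^{2(m-1)\alpha-2}Z_{m-1}(P^-)Z_{m-1}(P)$ lies in $[\frac34,\frac54]$.
\end{itemize}
Indeed, each fails with a probability smaller than any power of $1/t_j$, and the Borel--Cantelli lemma applies. For (i) this follows from Lemma~\ref{le:block}. For (ii) it follows from self-similarity and the finiteness of all moments of $\sup_{[0,1]}|Z_q|$. The average in (iii) has mean $1$ and, by (\ref{eq:cov}), variance $O(r_j^{-2\alpha})$, so hypercontractivity applies.

Fix such a $j$ and omit the index. Since $|e_{j-1}|\le\tau_{j-1}\le\tau_j$ and $\lambda\le\ell$, statement (ii) gives
\begin{equation}\label{eq:gbound}
|g_P|\le C|e_{j-1}|\,\ell^{-1}\lambda^{(m-1)\alpha}t^\eta,\qquad|g_P|\,\lambda^\alpha\le C\ell^{-\omega}t^{2\eta}.
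\end{equation}
For $a\ge1$ and any initial part $J$ of $I_j$, it follows that
\begin{equation}\label{eq:higher}
\Big|\int_Jg^a\di Z_{m-a}\Big|\le\sum_{P\subset I_j}|g_P|^a\lambda^{1-(m-a)\alpha}t^\eta\le C|e_{j-1}|\,t^{2\eta}\left(\ell^{-\omega}t^{2\eta}\right)^{a-1}.
\end{equation}
As $4\eta<\rho\omega$, the terms with $a\ge2$ contribute at most $|e_{j-1}|/4$ to $\tilde Z(I_j)$ when $j$ is large. The term with $a=1$ is $e_{j-1}$ times the average in (iii). Together with (i), this shows that
\[
|e_j^*|\le\tfrac12|e_{j-1}|+\tfrac12\tau_j\le\tau_j .
\]
So the discrepancy is forgotten only finitely many times, and $S(t_j)-\tilde Z(t_j)-e_j$ is eventually constant. Inside a block, (i) and (\ref{eq:higher}) add at most $C\tau_jt_j^{2\eta}$. This proves the first assertion.

By (\ref{eq:gbound}), the pieces of $I_j$ contribute at most $Cr_j\ell_j^{-2\omega}t_j^{4\eta}$ to the series. Hence the blocks in $(2^i,2^{i+1}]$ contribute at most
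\[
C\,2^{i\left(1-\rho(1+2\omega)+\epsilon/4+4\eta\right)}\le C\,2^{-i\epsilon/4},
\]
which is summable.
\end{proof}

The process $\tilde Z$ is not a Hermite process, but its law is absolutely continuous with respect to that of one. To remove this defect we use a theorem of Goldstein (1979); see also Thorisson (2000, Chapter 4). If the laws of two sequences of real random variables agree on the tail $\sigma$-field, then the sequences can be coupled so that almost surely they differ in only finitely many terms.

\begin{thmn}\label{th:upper}
Under the assumptions of Section 2, for every $\gamma'>\gamma$ there is a probability space carrying the sequence $(X_i)$ and a Hermite process $Z$ of order $m$ such that
\[
S(n)-Z(n)=O(n^{\gamma'})\qquad\text{almost surely as }n\to\infty .
\]
\end{thmn}

\begin{proof}
Since $\rho\beta=(1+\epsilon)\gamma$, we can choose $\epsilon$ and $\eta$ with $\rho\beta+3\eta\le\gamma'$. For a piece $P=(s,s']$ put
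\[
u_P(t)=\frac{\cos\pi\alpha}{\pi}\left[(t-s)_+^{\alpha-\half}-(t-s')_+^{\alpha-\half}\right].
\]
The beta integral shows that $\kappa*u_P=\mathbf 1_P$. So $u=\sum_Pg_Pu_P$, a locally finite sum, satisfies $\kappa*u=g$. The Fourier transform of $\kappa$ has modulus proportional to $|\cdot|^{\alpha-\half}$. Plancherel's formula for finite sums of pieces, followed by Fatou's lemma, gives
\[
\int u^2\le C\sum_Pg_P^2\int_P\int_{\mathbb R\setminus P}|t-s|^{2\alpha-2}\di s\di t=C\sum_Pg_P^2|P|^{2\alpha}<\infty .
\]
Here we used that the squared norm is a multiple of $\iint|g(t)-g(s)|^2|t-s|^{2\alpha-2}\di s\di t$, and that $g$ is constant on pieces.

Let $\mathcal G_t$ be generated by the increments of $W$ up to time $t$ and by all variables attached to the blocks that have ended by then. Then $W$ is a BM in this filtration. The coefficient $g_P$ is known at the left endpoint of $P$, so $u$ is adapted, and it vanishes for negative times. Put $\mathrm{d}\tilde W=\mathrm{d}W+u\di t$. Stop $u$ when $\int u^2$ reaches a level $L$, apply Girsanov's theorem, and let $L\to\infty$. This shows that the law of $\tilde W$ is absolutely continuous with respect to two-sided Wiener measure. By (\ref{eq:shift}), $\tilde Z$ is the functional $Z_m$ evaluated at $\tilde W$.

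Take an orthonormal basis $(\psi_i)$ of $L^2(\mathbb R)$ consisting of Schwartz functions whose Fourier transforms vanish near $0$, for instance Meyer's wavelets. Under Wiener measure the coordinates $\int\psi_i\di W$ are i.i.d.\ and determine the path. By absolute continuity and Kolmogorov's zero--one law, the coordinates of $\tilde W$ have the same law on the tail $\sigma$-field. By Goldstein's theorem, an extension of the probability space carries a BM $W^*$ with
\[
\mathrm{d}W^*=\mathrm{d}\tilde W+u^*\di t,
\]
where $u^*$ is a random finite linear combination of the $\psi_i$. In particular, $g^*=\kappa*u^*$ is a Schwartz function.

Let $Z^*$ be the Hermite process of order $m$ driven by $W^*$, and let $\tilde Z_q$ be the functional $Z_q$ evaluated at $\tilde W$. By (\ref{eq:shift}),
\[
Z^*(t)-\tilde Z(t)=\sum_{a=1}^m\binom ma\int_0^t(g^*)^a\di\tilde Z_{m-a}.
\]
By absolute continuity, the paths of $\tilde Z_q$ grow at most polynomially. Integration by parts then shows that the right-hand side is bounded in $t$. Lemma~\ref{le:feed} completes the proof, with $Z^*$ as the required process.
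\end{proof}

\section{Optimality of the rate}

Over a time span $n$ the construction tolerates a relative error $\ell^{-\omega}$ in each of $n/\ell$ blocks, and $\ell$ was chosen so that $\ell^{-\omega}$ is about $(n/\ell)^{-1/2}$. This is the size at which a statistical test begins to detect the error. We now construct such a test.

Define the constant
\[
b=\sum_{j\ge0}\Big(\E\,X_0G(Y_j)-\mathbf 1_{\{m=1\}}\int_j^{j+1}\kappa(s)\di s\Big).
\]
The series converges absolutely, because Taylor's formula gives $\E X_0G(Y_j)=c_1a_j+O(a_j^2)$. We consider two cases:
\begin{itemize}
\item[(A)] $m'\alpha<\half$, and $m$ is odd or $m'$ is even;
\item[(B)] $m'\alpha>\half$ (possibly $m'=\infty$), $m$ is odd, and $b\ne0$.
\end{itemize}

\begin{lem}\label{le:moment}
In cases (A) and (B) there are an integer $p\ge2$ and a constant $\theta\ne0$ such that, as $\ell\to\infty$ through the powers of $2$,
\[
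\ell^{-ph}\,\E S(\ell)^p=\E Z(1)^p+(\theta+o(1))\,\ell^{-\omega}.
\]
\end{lem}

\begin{proof}
Use the construction of Section 3 with uniform blocks of length $\ell$. Put $U_\ell=\ell^{-h}Z(\ell)$ and $R_\ell=\ell^{-\beta}(S(\ell)-Z(\ell))$. By Lemma~\ref{le:block}, $R_\ell$ is bounded in every $L^p$. Therefore
\[
\ell^{-ph}\E S(\ell)^p=\E Z(1)^p+p\,\ell^{-\omega}\,\E U_\ell^{p-1}R_\ell+O(\ell^{-2\omega}),
\]
and it suffices to show that $\E U_\ell^{p-1}R_\ell$ has a nonzero limit.

By the diagram formula, the expectation of a product of variables $Z_q(1)$ is a sum of positive terms. They are indexed by the loopless multigraphs whose degrees are the orders $q$. Such a graph exists whenever the sum of the degrees is even and no degree exceeds the sum of the others. The same holds if one factor is $W(1)$, counted with degree $1$.

\emph{Case (A).} Here $\beta=1-m'\alpha>\half$. Apply Lemma~\ref{le:red} to $G(Y_k)-\wk{Y_k^m}-c_{m'}\wk{Y_k^{m'}}$, and apply Lemma~\ref{le:block} with both orders $m$ and $m'$. The construction does not depend on the order. We obtain $R_\ell=c_{m'}\ell^{-\beta}Z_{m'}(\ell)+o(1)$ in $L^2$. By self-similarity the limit is $c_{m'}\E Z(1)^{p-1}Z_{m'}(1)$. The parity condition allows us to choose $p$ with $(p-1)m\ge m'$ and $(p-1)m+m'$ even. Then the limit is not zero.

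\emph{Case (B).} Here $\beta=\half$, and we take $p=4$. Fix a level $K$ and put $R_\ell^K=\ell^{-1/2}(S(\ell)-Z^K(\ell))$. By Lemma~\ref{le:block},
\begin{equation}\label{eq:RK}
\|R_\ell-R_\ell^K\|_2\le CK^{-\alpha/2}.
\end{equation}
The joint law of $(X_i)$ and $W_1,W_2,\dots,W_K$ does not depend on $\ell\ge K$. The increments of $S-Z^K$ over the cells of level $K$ form a stationary sequence, driven by the i.i.d.\ data of the cells. Their projections are summable, by Lemma~\ref{le:red} and (\ref{eq:gordin}). Truncating the lags in (\ref{eq:burk}) shows that the sum of $M$ of them differs by $o(M^{1/2})$ in $L^2$ from a martingale with stationary ergodic differences (Hannan, 1973).

The martingale central limit theorem now applies jointly to this sum and to $W_K$. Moreover, $\|W_K(\ell t)-W(\ell t)\|_2=O(\ell^\eta)$ for fixed $t$. Hence, in finite-dimensional distributions,
\[
\left(\ell^{-1/2}W(\ell\,\cdot\,),\,R_\ell^K\right)\ \longrightarrow\ \left(B,\ b_KB(1)+N\right).
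\]
Here $B$ is a two-sided BM, $N$ is a centered normal variable independent of $B$, and
\[
b_K=\lim_{\ell\to\infty}\ell^{-1}\,\E\,(S(\ell)-Z^K(\ell))(X_1+\dots+X_\ell).
\]
The variable $U_\ell^3$ is a fixed functional of the BM $\ell^{-1/2}W(\ell\,\cdot\,)$. It can be approximated in $L^2$ by bounded continuous functions of finitely many increments. Since $R_\ell^K$ is bounded in $L^2$, we conclude that
\[
\E U_\ell^3R_\ell^K\to b_K\,\E Z(1)^3W(1).
\]

It remains to identify $b_K$. We have $\E S(\ell)(X_1+\dots+X_\ell)=\sum_{k\le\ell}\sum_{j<k}\E X_0G(Y_j)$. If $m=1$, the corresponding expectation for $Z^K$ is $\int_0^\ell\int_0^t\kappa(s)\di s\di t$, because $W_K$ has the covariance of BM. So $b_K=b$. If $m\ge3$, only the term $\wk{\zeta_K^m}$ of $Z^K$ contributes. The $(m+1)$th cumulant of a cell sum is $O(K)$. So the cumulant formula bounds this contribution by
\[
C\ell K\sum_{d\ge1}(Kd)^{-m(\half+\alpha)}\le C\ell K^{-1/2}.
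\]
In both cases $b_K\to b$ as $K\to\infty$. By (\ref{eq:RK}), $\E U_\ell^3R_\ell\to b\,\E Z(1)^3W(1)$. This is not zero, as $m$ is odd.
\end{proof}

A plain average of $p$th powers of increments would fluctuate too much, because of the long memory. In the next proof several scales are combined so that all slowly decaying terms in (\ref{eq:cov}) cancel, while the bias of Lemma~\ref{le:moment} survives.

\begin{thmn}\label{th:lower}
In cases (A) and (B) there is a constant $c>0$ such that, for all large $n$ and every coupling of $S$ with the Hermite process $Z$,
\[
\PP\Big\{\max_{k\le n}|S(k)-Z(k)|\ge c\,n^\gamma\Big\}\ge c .
\]
In particular, no coupling gives $S(n)-Z(n)=o(n^\gamma)$ almost surely, and the exponent in Theorem~\ref{th:upper} is the best possible.
\end{thmn}

\begin{proof}
Take $p$ and $\theta$ from Lemma~\ref{le:moment}. Put $D=pm+1$ and
\[
w(z)=\sum_{i=0}^Dw_iz^i=\prod_{k=0}^{pm}\left(z-2^{k\alpha}\right).
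\]
Let $\ell$ be a power of $2$ and $M=\lceil\Lambda\ell^{2\omega}\rceil$, where $\Lambda\ge1$ will be chosen later. For a path $y$ define
\[
T(y)=\frac1M\sum_{x=0}^{M-1}\sum_{i=0}^Dw_i\left[\frac{y((x+2^i)\ell)-y(x\ell)}{(2^i\ell)^h}\right]^p .
\]

\emph{(a) The size of $T(Z)$.} By self-similarity we may put $\ell=1$, keeping $M$ fixed. Let $\mu_k$, $k\le pm$, be the measures in the expansion of $Z(1)^p$ from Section 1. The process $2^{i\alpha}\xi(2^i\,\cdot\,)$ has the law of $\xi$. So the $k$th measure of $[2^{-ih}Z(2^i)]^p$ has mass $2^{ik\alpha}|\mu_k|$. Since $w(2^{k\alpha})=0$ for $0\le k\le pm$, the inner sums in $T(Z)$ are centered. By (\ref{eq:cov}), their covariance at distance $x$ is $O(x^{-1-2\alpha})$. Hence
\begin{equation}\label{eq:TZ}
\E T(Z)^2\le C/M\le C\Lambda^{-1}\ell^{-2\omega}.
\end{equation}

\emph{(b) The size of $T(S)$.} By stationarity, Lemma~\ref{le:moment} and $w(1)=0$,
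\[
\E T(S)=\left(\theta\,w(2^{-\omega})+o(1)\right)\ell^{-\omega},
\]
and $w(2^{-\omega})\ne0$. In the coupling of Section 3 with uniform blocks of length $\ell$, Lemma~\ref{le:block} and H\"older's inequality give $\|T(S)-T(Z)\|_2\le C\ell^{-\omega}$. Thus $\|T(S)\|_2\le C\ell^{-\omega}$. By the Paley--Zygmund inequality there is a $\delta>0$, not depending on $\Lambda$, such that for large $\ell$
\begin{equation}\label{eq:TS}
\PP\left\{|T(S)|\ge2\delta\ell^{-\omega}\right\}\ge3\delta .
\end{equation}
This is a statement about the law of $S$ alone.

\emph{(c) An arbitrary coupling.} By (\ref{eq:TZ}) we can fix $\Lambda$ so that $\PP\{|T(Z)|>\delta\ell^{-\omega}\}\le\delta$. Given $n$, take the largest power $\ell$ of $2$ with $(M+2^D)\ell\le n$. Then $\ell\asymp n^{1/(1+2\omega)}$.

Let $\Delta_n=\max_{k\le n}|S(k)-Z(k)|$. The mean value theorem gives
\[
|T(S)-T(Z)|\le\ell^{-h}\Delta_nQ ,
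\]
where $Q$ is a constant times the average of the absolute $(p-1)$th powers of the normalized increments of $S$ and $Z$ occurring in $T$. The mean of $Q$ depends only on the two marginal laws, and it is bounded. So $\PP\{Q>C\}\le\delta$ for a suitable $C$. Together with (\ref{eq:TS}), this shows that with probability at least $\delta$,
\[
\Delta_n\ge\frac\delta C\,\ell^{h-\omega}=\frac\delta C\,\ell^\beta\ge c\,n^\gamma . \qedhere
\]
\end{proof}

We illustrate the two theorems by three examples.

\emph{(a)} Take a simple random walk, the weights $a_j=\int_j^{j+1}\kappa$ of Szabados (2001), and $G(x)=e^x/\E e^{Y_0}-1$. Then $m=1$, $m'=2$, and $b=\sum_j(\tanh a_j-a_j)<0$. For every $H\ne\frac34$, the best exponent for approximating these sums by fBM is
\[
\gamma=\max\left(\frac1{4H},\ \frac{2H-1}{3-2H}\right).
\]
The same value holds whenever $c_1,c_2\ne0$, $b\ne0$ and $H\ne\frac34$.

\emph{(b)} Take $G(x)=x$ and the pure power weights $a_j=(j+1)^{-\half-\alpha}$. Then $b$ is the value of Riemann's zeta function at $\half+\alpha$, which is negative. So for this linear process the best exponent is $1/(4H)$, for all $H\in(\half,1)$ and even for normal steps.

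\emph{(c)} Take a simple random walk, and let $G$ be the centered and normalized hyperbolic cosine. Then $m=2$ and $m'=4$. For $H>\frac34$ the limit is the Rosenblatt process, and
\[
\gamma=\max\left(\frac1{8H-4},\ \frac{4H-3}{5-4H}\right).
\]
This exponent is the best possible for $H>\frac78$.

Theorem~\ref{th:upper} holds in all cases, but we have not proved that it is optimal outside (A) and (B). Apart from the boundary $m'\alpha=\half$, what remains is an even $m$ with either $m'$ odd or $m'\alpha>\half$, and the case $m'\alpha>\half$, $b=0$. There the first-order bias used in Lemma~\ref{le:moment} vanishes, and it can be conjectured that a smaller exponent is attainable. The linear scheme of Szabados (2001) has $b=0$ and belongs to this group, so the rate he conjectured for it is not decided by these results. It also remains open whether $\gamma'$ can be replaced by $\gamma$ in Theorem~\ref{th:upper} at the price of a logarithmic factor.

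\end{document}
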